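\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\ba}{{\boldsymbol\alpha}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\title[Multispecies exclusion and short-time KPZ]{Multispecies Exclusion on a Ring and\\ Short-Time Large Deviations of the KPZ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multispecies ASEP; Derrida--Lebowitz function; weak noise theory; Toda lattice}
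\subjclass[2020]{60K35; 60F10; 82C23; 37K10}

\begin{document}

\begin{abstract}
We prove that the joint cumulant generating function of the currents in the multispecies asymmetric simple exclusion process on a ring has a KPZ scaling limit, independent of the asymmetry. We identify the limit with a time derivative of the multi-point, short-time, large deviation function of the narrow wedge KPZ equation. The convergence holds on a fixed complex neighbourhood of the origin, hence for all joint cumulants. For one species we recover the Derrida--Lebowitz function, together with its coincidence with the short-time KPZ rate function, which was noticed by Le Doussal, Majumdar, Rosso and Schehr. The proof derives one nonlinear integral equation from both sides: as a continuum limit of Toda-type relations, and from Zakharov--Shabat scattering.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $0\le q<1$, and consider a ring of $n$ sites occupied by particles labelled $1,\dots,n$. Two neighbours are exchanged at rate $1$ if this moves the smaller label forward, and at rate $q$ otherwise. The particles with labels at most $r$ perform the asymmetric simple exclusion process (ASEP) with $r$ particles. Denote by $J_r(t)$ its current, the number of forward jumps minus the number of backward jumps of these particles up to time $t$. It grows at the mean rate
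\[
\bar J_r=(1-q)\frac{r(n-r)}{n-1}.
\]
Given $0=r_0<r_1<\dots<r_k<n$, merge the labels in each block $(r_{\alpha-1},r_\alpha]$ and regard the labels above $r_k$ as holes. The result is the ASEP with $k$ species, and species $\alpha$ carries the current $J_{r_\alpha}-J_{r_{\alpha-1}}$.

The long-time statistics of a single current are well understood. Derrida and Lebowitz \cite{DL} computed its cumulant generating function for $q=0$, and found that for large $n$ it is described by a function built from the polylogarithms $\Li_{3/2}$ and $\Li_{5/2}$. This function is a signature of the Kardar--Parisi--Zhang (KPZ) class; see \cite{DA}, and \cite{LK,Pr} for $q>0$. Much less is known for several species. Derrida and Evans \cite{DE} treated one defect particle. Cantini \cite{Ca} obtained the nested Bethe equations and the mean velocities for two species, and pointed out the difficulty of extracting higher cumulants from them. For the periodic KPZ equation, where slopes play the role of the numbers $r_\alpha$, Corwin, Gu and Sorensen \cite{CGS} proved a joint central limit theorem. The periodic directed landscape of \cite{ACS} concerns times of order $n^{3/2}$, whereas we let $t\to\infty$ first.

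The same polylogarithms appear in an apparently unrelated problem. Le Doussal, Majumdar, Rosso and Schehr \cite{LMRS} computed the one-point rate function of the narrow wedge KPZ equation \emph{on the line at short times}, and noted its unexpected resemblance to the result for \emph{a ring at long times}. To our knowledge, this coincidence has only been seen by comparing the two final formulas.

In this paper we find the Derrida--Lebowitz function for any number of species, and show that the coincidence is the first case of a general identity, in which $k$ species correspond to $k$ points in space. Fix $\rho\in(0,1)$ and real numbers $x_1<\dots<x_k$, and assume that, as $n\to\infty$,
\begin{equation}\label{E:scaling}
r_\alpha=\rho n+\sigma x_\alpha+o(\sigma),\qquad \sigma=\sqrt{\rho(1-\rho)n}.
\end{equation}
For $\beta\in\R^k$ define
\[
G_n(\beta)=\frac{n^2}{(1-q)\sigma}\,\lim_{t\to\infty}\frac1t\log\mathbb E\exp\Bigl(\sum_{\alpha=1}^k\frac{\beta_\alpha}{n\sigma}\bigl(J_{r_\alpha}(t)-t\bar J_{r_\alpha}\bigr)\Bigr).
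\]
On the KPZ side, let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. For a real $\xi\in L^2([0,T]\times\R)$, let $Z^\xi$ solve $\partial_tZ=\frac12\partial_x^2Z+\xi Z$ with $Z(0,\cdot)=\delta_0$, and put $H^\xi(x)=\log\bigl(Z^\xi(T,x)/p_T(x)\bigr)$. Set
\[
\Phi_T(h)=\inf\bigl\{\tfrac12\|\xi\|^2 : H^\xi(x_\alpha)=h_\alpha\text{ for all }\alpha\bigr\},\qquad
F_T(\beta)=\inf_{h\in\R^k}\bigl(\Phi_T(h)+\beta\cdot h\bigr).
\]
By the large deviation principle of Lin and Tsai \cite{LT}, $\Phi_T$ is the rate function, at speed $\eta^{-1/2}$ as $\eta\to0$, of the narrow wedge KPZ heights at time $\eta T$ and positions $\sqrt\eta\,x_\alpha$, centred by the logarithm of the heat kernel. We write $|\beta|=\sum_\alpha|\beta_\alpha|$.

\begin{Theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
There is $\varepsilon=\varepsilon(q,\rho)>0$ such that, for large $n$, the functions $G_n$ extend holomorphically to the ball $\{\beta\in\C^k:|\beta|<\varepsilon\}$, where they converge locally uniformly to a function $G$. For real $\beta$ in this ball,
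\[
G(\beta)=-2\,\frac{\partial F_T(\beta)}{\partial T}\Big|_{T=1}.
\]
\end{Theorem}

In particular, $G$ depends on neither $q$ nor $\rho$. For every $m\ge2$, the joint cumulant of $J_{r_{\alpha_1}}(t),\dots,J_{r_{\alpha_m}}(t)$ grows in $t$ at the rate
\[
(1-q)\,n^{m-2}\sigma^{m+1}\bigl(\partial_{\beta_{\alpha_1}}\cdots\partial_{\beta_{\alpha_m}}G(0)+o(1)\bigr).
\]
For $k=1$ the identity becomes $G(\beta)=\Phi_1(F_1'(\beta))$, which is the coincidence above; see Example~\ref{ex:DL}. The theorem is local in $\beta$. We do not prove convergence for large real $\beta$.

The proof computes both sides from a single equation. For $\ba=(\alpha_1<\dots<\alpha_l)$, let $\Omega_\ba(x)$ be the set of $(y_0,\dots,y_l)$ such that
\[
y_0<x_{\alpha_1}<y_1<\dots<x_{\alpha_l}<y_l,\qquad \sum_{\nu=0}^l y_\nu-\sum_{\nu=1}^l x_{\alpha_\nu}=x,
\]
with the measure $dy=dy_1\cdots dy_l$. On this set put $\cA=\frac12\bigl(\sum y_\nu^2-\sum x_{\alpha_\nu}^2-x^2\bigr)$. The equation, for a function $u$ on $\R$ and with a parameter $\tau$, is
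\begin{equation}\label{E:int}
e^{u(x)}+\sum_{l=1}^k\ \sum_{\alpha_1<\dots<\alpha_l}\ \prod_{\nu=1}^l\Bigl(\beta_{\alpha_\nu}e^{-u(x_{\alpha_\nu})}\Bigr)\int_{\Omega_\ba(x)}e^{-\tau\cA}\prod_{\nu=0}^le^{u(y_\nu)}\,dy=1 .
\end{equation}

\begin{Theorem}[Theorems~\ref{thm:limit} and~\ref{thm:noise}]
For $\beta$ near $0$ and $\tau$ near $1$, equation \eqref{E:int} has a unique continuous solution with $|u|\le1$. It is holomorphic in $(\beta,\tau)$, and
\[
\frac{\partial G}{\partial\beta_\alpha}=2\,\frac{\partial u(x_\alpha)}{\partial\tau}\Big|_{\tau=1},\qquad
\frac{\partial F_T}{\partial\beta_\alpha}=u(x_\alpha)\big|_{\tau=1/T}.
\]
\end{Theorem}

Iterating \eqref{E:int} expresses each limiting cumulant as a finite sum of explicit integrals.

\subsection{A logical roadmap}
Section~\ref{sec:toda} expresses the generating function of all $n-1$ currents through relations of Toda type. These are a form of the quantum--classical duality of \cite{BLZZ,GZZ,KPSZ}; we prove the version we need directly. In Section~\ref{sec:limit} we set all but $k$ of their parameters equal to $1$ and obtain \eqref{E:int} as $n\to\infty$. Section~\ref{sec:noise} shows that the optimal height profile for $F_T$ also satisfies \eqref{E:int}. That step uses the scattering method of Krajenbrink--Le Doussal \cite{KL} and Tsai \cite{Ts}, which we carry out in Appendix~\ref{sec:ZS}.

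Apart from textbook facts, the proofs rely only on Proposition~\ref{prop:hecke} and on the Hecke relations for Demazure--Lusztig operators. The result of \cite{LT} serves only to interpret $\Phi_T$. No completeness of the Bethe ansatz is assumed.

\section{Preliminaries}

\subsection{The tilted generator}\label{sec:tilt}
Number the sites modulo $n$ so that the forward direction is $i+1\to i$. A configuration is a word $w=w_1\cdots w_n$, a permutation of $[n]=\{1,\dots,n\}$. The letters $w_i,w_{i+1}$ are exchanged at rate $c(w_i,w_{i+1})$, where $c(a,b)=1$ if $a>b$ and $c(a,b)=q$ if $a<b$. This Markov chain is irreducible, also for $q=0$. For $\gamma\in\R^{n-1}$ let
\[
\Lambda(\gamma)=\lim_{t\to\infty}\frac1t\log\mathbb E\exp\sum_{r=1}^{n-1}\gamma_rJ_r(t).
\]
Write $\gamma_r=\theta_r-\theta_{r+1}$ and $z_a=e^{n\theta_a}$. If $N_a(t)$ is the net number of passages of particle $a$ from site $1$ to site $n$, then $\sum\gamma_rJ_r(t)-n\sum\theta_aN_a(t)$ is bounded in $t$.

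Let $V$ be the vector space with the configurations as a basis. Let $M_z$ be the operator on $V$ obtained from the generator by giving the exchange of $w_n$ and $w_1$ the extra weight $z_{w_1}/z_{w_n}$. Then $\mathbb E\prod z_a^{N_a(t)}$ is the sum of the coordinates of $e^{tM_z}w$, where $w$ is the initial state. By the Perron--Frobenius theorem, $\Lambda(\gamma)$ is a simple eigenvalue of $M_z$. Hence $\Lambda$ is real analytic on $\R^{n-1}$, and for small complex $\gamma$ its continuation is the only eigenvalue of $M_z$ near $0$. Its derivatives at $0$ are the growth rates of the joint cumulants.

\subsection{The affine Hecke algebra}
Suppose that $0<q<1$. The affine Hecke algebra $\cH$ of $\mathrm{GL}_n$ is generated by $\sT_1,\dots,\sT_{n-1}$ and $\omega^{\pm1}$. The relations are the braid relations for the $\sT_i$, together with
\[
(\sT_i-1)(\sT_i+q)=0,\qquad \omega\sT_i=\sT_{i-1}\omega\quad(i\ge2),\qquad\omega^2\sT_1=\sT_{n-1}\omega^2 .
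\]
Put $\sT_0=\omega\sT_1\omega^{-1}$ and
\[
\mathsf M=\sum_{i=0}^{n-1}(\sT_i-1),\qquad Y_a=q^{a-1}\,\sT_a\cdots\sT_{n-1}\,\omega\,\sT_1^{-1}\cdots\sT_{a-1}^{-1}\quad(1\le a\le n).
\]
We use the following standard facts; see \cite{Lu,Ra,Ro}.

\begin{Proposition}[Bernstein, Lusztig, Rogawski]\label{prop:hecke}\quad
\begin{enumerate}
\item The $Y_a$ commute, symmetric Laurent polynomials in them are central, and $\cH$ is a free right module of rank $n!$ over $\C[Y_1^{\pm1},\dots,Y_n^{\pm1}]$.
\item For $\zeta\in(\C^*)^n$, let $I(\zeta)$ be the module induced from the character $Y_a\mapsto\zeta_a$. Every finite-dimensional simple module on which $\prod_a(\mu-Y_a)$ acts as the polynomial $\prod_a(\mu-\zeta_a)$ in $\mu$ is a composition factor of $I(\zeta)$.
\end{enumerate}
\end{Proposition}

The algebra $\cH$ acts on $V$ by
\[
(\sT_i-1)w=c(w_i,w_{i+1})(ws_i-w),\qquad\omega w=z_{w_1}\cdot(w_2\cdots w_nw_1),
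\]
where $ws_i$ is $w$ with $w_i$ and $w_{i+1}$ exchanged. Call this module $V_z$. On it $\mathsf M$ acts as $M_z$. We have $\sT_iw=ws_i$ if $w_i>w_{i+1}$, and $\sT_i^{-1}w=ws_i$ otherwise. It follows that the word $12\cdots n$ generates $V_z$ and that $Y_a$ multiplies it by $q^{a-1}z_a$. Comparing dimensions,
\begin{equation}\label{E:principal}
V_z\cong I(z_1,qz_2,\dots,q^{n-1}z_n).
\end{equation}

\subsection{The heat equation with a potential}
Let $T\le2$. For $0\le t'<t\le T$, the fundamental solution $Z^\xi(t',y;t,x)$ of $\partial_tZ=\frac12\partial_x^2Z+\xi Z$ is the sum over $m\ge0$ of the Duhamel terms
\[
\int_{t'<t_1<\dots<t_m<t}\int_{\R^m}\prod_{i=0}^mp_{t_{i+1}-t_i}(y_{i+1}-y_i)\prod_{i=1}^m\xi(t_i,y_i)\,dy_i\,dt_i,
\]
where $(t_0,y_0)=(t',y)$ and $(t_{m+1},y_{m+1})=(t,x)$. Thus $Z^\xi(t,x)=Z^\xi(0,0;t,x)$.

\begin{Lemma}\label{lem:heat}
The following hold, with absolute constants.
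\begin{enumerate}
\item If $\|\xi\|\le1$, then $\bigl|Z^\xi(t',y;t,x)/p_{t-t'}(x-y)-1\bigr|\le C(t-t')^{1/4}\|\xi\|$.
\item On a fixed ball about $0$ in complex $L^2$, the map $\xi\mapsto H^\xi$ is bounded and holomorphic, with values in the space $C_b(\R)$ of bounded continuous functions.
\item For every real $\xi$, we have $\sup_x|H^\xi(x)|\le C(\|\xi\|+\|\xi\|^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use the Cauchy--Schwarz inequality, the identity $p_t^2=(4\pi t)^{-1/2}p_{t/2}$, and the Dirichlet integral. They bound the $m$-th term by
\[
p_{t-t'}(x-y)\,a_m(t-t')^{m/4}\frac{\|\xi\|^m}{\sqrt{m!}},\qquad a_m^2=\frac{\sqrt\pi}{2^m\,\Gamma(\frac{m+1}2)}.
\]
This gives (1) and (2); continuity in $x$ follows by approximating $\xi$ by test functions. It also gives $Z^\xi(T,x)/p_T(x)\le1+C\|\xi\|e^{\|\xi\|^2/2}$, which is the upper bound in (3). For a test function $\xi$, the Feynman--Kac formula and Jensen's inequality show that $H^\xi(x)$ is at least the term $m=1$ divided by $p_T(x)$. So $H^\xi(x)\ge-C\|\xi\|$, and this extends to all real $\xi$ by continuity.
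\end{proof}

\section{Toda-type relations for the currents}\label{sec:toda}

Put $Q_r=e^{-n\gamma_r}$. For $1\le a<b\le n$ let $h=b-a$ and $Q_{ab}=Q_a\cdots Q_{b-1}$, and set
\begin{equation}\label{E:S}
S_{ab}=\frac{(1-q^{h-1}Q_{ab})(1-q^{h+1}Q_{ab})}{(1-q^hQ_{ab})^2}=1-\frac{(1-q)^2q^{h-1}Q_{ab}}{(1-q^hQ_{ab})^2},
\end{equation}
with $0^0=1$. For $I\subset[n]$, let $S_I$ be the product of the $S_{ab}$ over all $a<b$ with $a\notin I$ and $b\in I$. With $P_0=P_n=1$ and a parameter $s$, consider the equations
\begin{equation}\label{E:toda}
\sum_{|I|=m}S_I\prod_{b\in I}\frac{P_b}{P_{b-1}}=\binom nm e^{sm(n-m)/2},\qquad1\le m\le n-1 .
\end{equation}
Since $S_{r,r+1}$ vanishes at $Q_r=1$, the left side reduces to $P_m$ at $\gamma=0$. By the implicit function theorem, \eqref{E:toda} defines holomorphic functions $P_m(\gamma,s)$ near $(0,0)$.

\begin{Theorem}\label{thm:toda}
For $\gamma$ near $0$ and $1\le r\le n-1$,
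\[
\frac{\partial\Lambda}{\partial\gamma_r}=\frac{2(1-q)}{n-1}\,\frac{\partial\log P_r}{\partial s}\Big|_{s=0}.
\]
\end{Theorem}

\begin{Remark}
For $q=s=0$, equations \eqref{E:toda} are the Toda relations in the quantum K ring of the complete flag variety \cite{GL,MNS}. For $q>0$ their left sides are Ruijsenaars--Schneider Hamiltonians, as in \cite{KPSZ}. Below we reduce the number of species by setting $Q_r=1$ in relations that have no pole there. This technique is used in \cite{AHMOX}, through Kato's homomorphism \cite{Ka}, to pass from complete to partial flags.
\end{Remark}

We first produce eigenvalues of $M_z$, using Hecke operators on polynomials as \cite{CGW} does for the stationary measure. Let $0<q<1$ and $A=\C[X]/(1+X)^n$, and represent elements of $A$ by polynomials of degree less than $n$. Define operators on $A$ by
\[
Df(X)=f(qX),\qquad L_\varphi f=\varphi\cdot Df\quad(\varphi\in A^\times).
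\]

\begin{Proposition}\label{prop:lax}
If the eigenvalues of $L_\varphi$ are $q^{a-1}z_a$, $1\le a\le n$, then
$\lambda(\varphi)=(1-q)\varphi'(-1)/\varphi(-1)$ is an eigenvalue of $M_z$.
\end{Proposition}

\begin{proof}
Let $R$ be the quotient of $\C[X_1,\dots,X_n]$ by the coefficients of $y$ in $\prod_i(y-X_i)-(1+y)^n$. It is a local algebra of dimension $n!$, and its symmetric elements are the constants. Each map $X\mapsto X_i$ embeds $A$ in $R$. Let $s_i$ exchange $X_i$ and $X_{i+1}$, and put
\[
\sT_if=f+(X_{i+1}-qX_i)\frac{f-s_if}{X_i-X_{i+1}},\qquad\omega f=\varphi(X_n)\,f(X_n,X_1,\dots,X_{n-1}).
\]
Divided differences commute with symmetric polynomials, so they descend to $R$. The $\sT_i$ are Demazure--Lusztig operators, and the relations involving $\omega$ are immediate. Thus $R$ is an $\cH$-module.

Let $\ev$ denote evaluation at $(-1,\dots,-1)$, and let $\partial_i=\partial/\partial X_i$. For a polynomial $f$,
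\begin{align*}
\ev\bigl((\sT_i-1)f\bigr)&=(1-q)\ev(\partial_{i+1}f-\partial_if),\qquad1\le i\le n-1,\\
\ev\bigl((\sT_0-1)f\bigr)&=(1-q)\ev(\partial_1f-\partial_nf)+\lambda(\varphi)\ev(f).
\end{align*}
The second line holds because $\sT_0$ is the operator of the same form in $(X_n,X_1)$, conjugated by $\varphi(X_n)$. The sum telescopes to $\ev(\mathsf Mf)=\lambda(\varphi)\ev(f)$. As $\ev(1)=1$, the number $\lambda(\varphi)$ is an eigenvalue of $\mathsf M$ on the submodule $\cH\cdot1$.

A central element sends $1$ to a vector fixed by all $\sT_i$, $i\ge1$. Since $X_{i+1}-qX_i$ is a unit of $R$, such a vector is symmetric, hence constant. So $\prod_a(\mu-Y_a)$ acts on $\cH\cdot1$ as a monic polynomial $\chi_\varphi(\mu)$, whose coefficients are polynomial in $\varphi$. By Proposition~\ref{prop:hecke}\,(2) and \eqref{E:principal}, it remains to prove that
\begin{equation}\label{E:char}
\chi_\varphi(\mu)=\det(\mu-L_\varphi).
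\end{equation}

Define a symmetric form on $A$, and elements $d_0,\dots,d_{n-1}\in A$, by
\[
\langle f,g\rangle=\Res_{X=-1}\frac{fg\,dX}{X(1+X)^n},\qquad\sum_jd_j(X)\,y^j=X\,\frac{(1+y)^n-(1+X)^n}{y-X}.
\]
The residue theorem gives $\sum_j\langle d_j,g\rangle y^j=g(y)$ and $\langle1,g\rangle=-g(0)$. Thus $(d_j)$ is the basis dual to $(X^j)$, and the adjoint of $D$ satisfies $D^*d_j=q^jd_j$.

In $R$ we have $\sum_jd_j(X_i)y^j=X_i\prod_{i'\ne i}(y-X_{i'})$. Hence $(-1)^{n-1-j}d_j(X_i)$ is the sum of the squarefree monomials that contain $X_i$ and omit exactly $j$ variables. On a squarefree monomial containing $X_{i+1}$, the operator $\sT_i$ is the identity if $X_i$ occurs, and otherwise replaces $X_{i+1}$ by $qX_i$. Therefore $\sT_1\cdots\sT_{n-1}\,d_j(X_n)=q^jd_j(X_1)$. Since $\omega f(X_1)=(\varphi f)(X_n)$, the element $Y_1$ preserves the first copy of $A$ and acts on it as $D^*\varphi=L_\varphi^*$. From $\prod_a(Y_1-Y_a)=0$ we obtain $\chi_\varphi(L_\varphi^*)1=0$. This proves \eqref{E:char} whenever $1$ is a cyclic vector for $L^*_\varphi$.

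Cyclicity is a Zariski open condition on $\varphi$, so it suffices to verify it for $\varphi=X$. If it failed, $L_X$ would have an eigenvector $f$ with $\langle1,f\rangle=0$, that is, $f(0)=0$. Write $\mu f(X)=Xf(qX)-c(1+X)^n$. Putting $X=0$ gives $c=0$, and then the degrees of the two sides disagree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Both sides are jointly analytic in $(q,\gamma)$ near $(0,0)$, so we may assume $q>0$. For $\varphi$ near $1$, the operator $L_\varphi$ has simple eigenvalues $\zeta_a=q^{a-1}e^{n\theta_a}$ with $\theta\in\C^n$ near $0$. All matrices below are written in its eigenbasis. If $\varphi$ is varied with logarithmic derivative $g\in A$, first order perturbation theory gives
\begin{equation}\label{E:vary}
n\,\delta\theta_a=g_{aa},\qquad\delta\lambda=(1-q)g'(-1),
\end{equation}
where $g_{aa}$ is a diagonal entry of multiplication by $g$.

Let $K$ be multiplication by $-1/X$, and let $K_I$ be its principal minors. As $K$ is unipotent,
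\begin{equation}\label{E:minors}
\sum_{|I|=m}K_I=\binom nm .
\end{equation}
Define $g^{(1)},\dots,g^{(n)}\in A$ by
\[
\sum_mg^{(m)}y^m=\det(1+yK)\bigl(1-(1+yK)^{-1}\bigr)=\frac{y(1+y)^n}{y-X}.
\]
Cramer's rule and differentiation in $X$ give
\begin{equation}\label{E:gm}
g^{(m)}_{aa}=\sum_{|I|=m,\ I\ni a}K_I,\qquad \bigl(g^{(m)}\bigr)'(-1)=\binom{n-2}{m-1}.
\end{equation}

At $\varphi=1$ the eigenbasis is $1,X,\dots,X^{n-1}$, and the nonzero entries of $K$ are $K_{a1}=\binom na$ and $K_{a-1,a}=-1$. So $K_{[m]}=\binom nm$, the other principal minors vanish, and the matrix $\bigl(g^{(m)}_{aa}\bigr)_{m,a}$ is triangular and invertible. Hence $\theta_1,\dots,\theta_n$ are local coordinates at $\varphi=1$. Since $\lambda(1)=0$, Proposition~\ref{prop:lax} and Section~\ref{sec:tilt} show that $\lambda(\varphi)=\Lambda(\gamma)$, where $\gamma_r=\theta_r-\theta_{r+1}$. By \eqref{E:vary} and \eqref{E:gm}, the numbers $v_r=\partial\Lambda/\partial\gamma_r$, with $v_0=v_n=0$, satisfy
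\begin{equation}\label{E:linear}
\sum_{|I|=m}K_I\sum_{b\in I}(v_b-v_{b-1})=n(1-q)\binom{n-2}{m-1},\qquad1\le m\le n-1 .
\end{equation}
This system is diagonal at $\varphi=1$, so it determines $v$ nearby.

We compute the minors by the rank one argument of Ruijsenaars \cite{Ru}. The operator $KD-qDK$ kills $X,\dots,X^{n-1}$. Hence $KL_\varphi-qL_\varphi K$, whose entries are $K_{ab}(\zeta_b-q\zeta_a)$, has rank at most one. For generic $\theta$, Cauchy's determinant formula gives
\[
K_I=\prod_{b\in I}K_{bb}\prod_{\substack{a<b\\a,b\in I}}\frac{-q(\zeta_a-\zeta_b)^2}{(\zeta_b-q\zeta_a)(\zeta_a-q\zeta_b)}
=\prod_{b\in I}K_{bb}\prod_{\substack{a<b\\a,b\in I}}S_{ab}^{-1}
=S_I\prod_{b\in I}\frac{K_{bb}}{\prod_{a<b}S_{ab}} .
\]
As $S_{[m]}=1$, this says that $K_I=S_I\prod_{b\in I}K_{[b]}/K_{[b-1]}$, which then holds for all small $\theta$ by continuity. Now \eqref{E:minors} shows that $K_{[m]}=P_m(\gamma,0)$.

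Finally, differentiate \eqref{E:toda} at $s=0$ and use $\binom nm m(n-m)=n(n-1)\binom{n-2}{m-1}$. We find that $\frac{2(1-q)}{n-1}\partial_s\log P_r$ also solves \eqref{E:linear}.
\end{proof}

\begin{Example}
Take $n=3$, $q=0$ and $\gamma_2=0$, and put $\eta=e^{-\gamma_1}$. Equations \eqref{E:toda} read
\[
P_1+(1-\eta^3)P_2/P_1=3e^s,\qquad P_2+(1-\eta^3)/P_1=3e^s .
\]
At $s=0$ one finds $P_1=1+\eta+\eta^2$, $P_2=2+\eta$ and $\partial_s\log P_1=1/\eta$. Thus $\Lambda=e^{\gamma_1}-1$, as expected for a single particle jumping at rate $1$.
\end{Example}

\section{The scaling limit of the Toda-type relations}\label{sec:limit}

Assume \eqref{E:scaling}, and specialize \eqref{E:toda} to
\[
Q_{r_\alpha}=e^{-\beta_\alpha/\sigma},\qquad Q_r=1\ \text{ for all other }r,\qquad s=(\tau-1)/\sigma^2 .
\]
Here $\tau$ lies in the disc $\mathbb D=\{|\tau-1|<\rho(1-\rho)\}$, so that $|s|\le1/n$ and $\operatorname{Re}\tau\ge3/4$. Each $I\subset[n]$ can be written uniquely as
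\[
I=(0,i_0]\cup(j_1,i_1]\cup\dots\cup(j_l,i_l],\qquad0\le i_0<j_1<i_1<\dots<j_l<i_l\le n .
\]
Its size is $m=\sum i_\nu-\sum j_\nu$, and $S_I=0$ unless every $j_\nu$ is one of $r_1,\dots,r_k$. Put
\[
\|I\|=\sum_{b\in I}b-\binom{m+1}2=\frac12\Bigl(\sum i_\nu^2-\sum j_\nu^2-m^2\Bigr),\qquad
\pi_I=\frac{\prod_{\nu=0}^l\binom n{i_\nu}}{\binom nm\prod_{\nu=1}^l\binom n{j_\nu}} .
\]
The substitution $P_m=\binom nm e^{sm(n-m)/2+u_m}$ turns \eqref{E:toda} into
\begin{equation}\label{E:disc}
e^{u_m}+\cR_n[u]_m=1,\qquad
\cR_n[u]_m=\sum_{|I|=m,\ l\ge1}S_I\,\pi_I\,e^{-s\|I\|}\exp\Bigl(\sum_{\nu=0}^lu_{i_\nu}-\sum_{\nu=1}^lu_{j_\nu}\Bigr),
\end{equation}
for $0\le m\le n$; the sum is empty for $m=0,n$. Similarly, we write \eqref{E:int} as $e^u+\cR[u]=1$.

\begin{Theorem}\label{thm:limit}
There is $\varepsilon=\varepsilon(q,\rho)>0$ with the following properties.
\begin{enumerate}
\item For $|\beta|<\varepsilon$ and $\tau\in\mathbb D$, equation \eqref{E:int} has a unique continuous solution with $|u|\le1$, and it is holomorphic in $(\beta,\tau)$.
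\item For large $n$, the function $G_n$ extends holomorphically to $|\beta|<\varepsilon$. These extensions converge locally uniformly to a function $G$ with $G(0)=0$ and
$\partial G/\partial\beta_\alpha=2\,\partial_\tau u(x_\alpha)|_{\tau=1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use the estimates of Lemma~\ref{lem:est} below. Fix $m$ and $j_1,\dots,j_l$, and let $j'_0\le\dots\le j'_l$ be these $l+1$ numbers in increasing order. Parts (b) and (c) of the lemma give
\begin{equation}\label{E:gauss}
\bigl|\pi_Ie^{-s\|I\|}\bigr|\le e^{-\|I\|/n}\le\exp\Bigl(-\frac1{2n}\sum_{\nu=1}^l(i_\nu-j'_\nu)^2\Bigr).
\end{equation}
The integers $i_1,\dots,i_l$ determine $i_0$, and the sum of \eqref{E:gauss} over them is at most $(4\sqrt n)^l$. Together with (a), this shows that the coefficients in $\cR_n[u]_m$ with a given $l$ have absolute sum at most $(C_1|\beta|)^l/l!$, where $C_1=C_1(q,\rho)$. By (c), the same bound holds for $\cR$, with integrals in place of sums.

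On the unit ball of the supremum norm, the operators $\cR_n$ and $\cR$ therefore have norm and Lipschitz constant at most
\[
\sum_{l\ge1}(2l+1)e^{2l+1}\frac{(C_1|\beta|)^l}{l!}.
\]
Choose $\varepsilon$ so that this is at most $1/4$ for $|\beta|<\varepsilon$. Then $u\mapsto\log(1-\cR_n[u])$ and $u\mapsto\log(1-\cR[u])$ are contractions of ratio $1/3$, on the unit balls of $\C^{n+1}$ and $C_b(\R)$ respectively. Their fixed points $u^{(n)}$ and $u$ are limits of the iterates of $0$, uniformly in $n$, $\beta$ and $\tau$. In particular they are holomorphic in $(\beta,\tau)$. This proves (1). Since $u^{(n)}$ vanishes at $\beta=0$, it continues the solution of \eqref{E:toda} used in Theorem~\ref{thm:toda}.

For $f^{(n)}\in\C^{n+1}$ and $f\in C_b(\R)$, write $f^{(n)}\rightsquigarrow f$ if $f^{(n)}_{m}\to f(x)$ whenever $m=m(n)$ satisfies $(m-\rho n)/\sigma\to x$. We claim that, on the unit balls,
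\begin{equation}\label{E:claim}
f^{(n)}\rightsquigarrow f\quad\Longrightarrow\quad\cR_n[f^{(n)}]\rightsquigarrow\cR[f].
\end{equation}
Fix such a sequence $m$, and consider the terms with $j_\nu=r_{\alpha_\nu}$. Write their sum as $\sigma^l\int_{\R^l}dy_1\cdots dy_l$ by putting $i_\nu=\lfloor\rho n+\sigma y_\nu\rfloor$ for $\nu\ge1$. Then $(i_0-\rho n)/\sigma$ tends to $y_0=x+\sum x_{\alpha_\nu}-\sum_{\nu\ge1}y_\nu$.

Outside finitely many hyperplanes there are two cases. If $(y_0,\dots,y_l)\notin\Omega_\ba(x)$, there is no corresponding set $I$ for large $n$. Otherwise $I$ exists for large $n$, and all gaps in $i_0<j_1<\dots<i_l$ tend to infinity. In this case
\[
\sigma^lS_I\to\prod_\nu\beta_{\alpha_\nu},\qquad\pi_I\to e^{-\cA},\qquad s\|I\|\to(\tau-1)\cA .
\]
The first limit is part (d) of the lemma. The second is the local de Moivre--Laplace theorem; the powers of $\rho$, $1-\rho$ and $\sigma$ cancel in $\pi_I$. The third holds because the quadratic expression for $\|I\|$ is unchanged when all $i_\nu$, $j_\nu$ and $m$ are shifted by $\rho n$. By (a) and \eqref{E:gauss}, the integrand is dominated by a fixed Gaussian. This proves \eqref{E:claim}. Applying it to each iterate of $0$, we conclude that $u^{(n)}\rightsquigarrow u$.

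Theorem~\ref{thm:toda} gives, for $\beta$ in a neighbourhood of $0$ that may depend on $n$,
\begin{equation}\label{E:grad}
\frac{\partial G_n}{\partial\beta_\alpha}=\frac{2n}{n-1}\,\frac{\partial u^{(n)}_{r_\alpha}}{\partial\tau}\Big|_{\tau=1}.
\end{equation}
The right sides are holomorphic on the whole ball $|\beta|<\varepsilon$, so they form a closed $1$-form there. Its primitive vanishing at $0$ agrees with $G_n$ at all real points of the ball, because $G_n$ is real analytic. The functions $u^{(n)}_{r_\alpha}$ are bounded by $1$ and converge pointwise to $u(x_\alpha)$. By Montel's theorem they converge locally uniformly in $(\beta,\tau)$, with all derivatives. Now (2) follows from \eqref{E:grad}.
\end{proof}

\begin{Lemma}\label{lem:est}
Let $|\beta|\le1$, let $n$ be large, and let $I$ be a set with $j_\nu=r_{\alpha_\nu}$.
\begin{enumerate}
\item[(a)] $|S_I|\le\prod_{\nu=1}^l\bigl(C|\beta_{\alpha_\nu}|/\sigma\bigr)$, where $C=C(q)$.
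\item[(b)] $\pi_I\le e^{-2\|I\|/n}$.
\item[(c)] For any real numbers $i_0\le j_1\le i_1\le\dots\le j_l\le i_l$, put $m=\sum i_\nu-\sum j_\nu$, and let $j_0'\le\dots\le j_l'$ be the numbers $m,j_1,\dots,j_l$ in increasing order. Then
\[
\sum i_\nu^2-\sum j_\nu^2-m^2\ge\sum_{\nu=0}^l(i_\nu-j'_\nu)^2 .
\]
\item[(d)] If $n\to\infty$ and all gaps in $i_0<j_1<\dots<i_l$ tend to infinity, then $\sigma^lS_I\to\prod_\nu\beta_{\alpha_\nu}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All $Q_{ab}$ tend to $1$ uniformly, so the denominators in \eqref{E:S} are bounded away from $0$. Each pair $a<b$ occurring in $S_I$ satisfies $a\le j_\nu<b$ for some $\nu$. So at most $lh$ pairs have $b-a=h$. Those with $h=1$ are the $l$ pairs $(j_\nu,j_\nu+1)$, for which $S_{ab}=O(|\beta_{\alpha_\nu}|/\sigma)$. For $h\ge2$ we have $S_{ab}=1+O(q^{h-1})$. Since $\sum hq^{h-1}<\infty$, part (a) follows.

For (b), note that $\binom nm\pi_I=\prod_{b\in I}(n-b+1)/b$. One obtains $I$ from $[m]$ by $\|I\|$ moves, each replacing an element $b$ by $b+1$. Such a move divides $\pi_I$ by
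\[
1+\frac{n+1}{b(n-b)}\ge\Bigl(1+\frac2n\Bigr)^2\ge e^{2/n}.
\]

For (c), we have $\sum_\nu(i_\nu-j'_\nu)=0$, so the difference of the two sides is
\[
2\sum_{\nu=0}^lj'_\nu(i_\nu-j'_\nu)=2\sum_{\nu=1}^l(j'_\nu-j'_{\nu-1})\sum_{\nu'\ge\nu}(i_{\nu'}-j'_{\nu'}).
\]
The sum $j'_\nu+\dots+j'_l$ equals either $j_\nu+\dots+j_l$ or $m+j_{\nu+1}+\dots+j_l$. Both are at most $i_\nu+\dots+i_l$ by interlacing. Hence every term on the right is nonnegative.

For (d), put $c_h=1-q^h$ and fix $N$. For large $n$ and each $h\le N$, exactly $lh$ pairs have $b-a=h$. After multiplication by $\sigma^l$, the product over these pairs tends to $\prod_\nu\beta_{\alpha_\nu}$ times the $l$-th power of
\[
\frac{c_2}{c_1^2}\prod_{h=2}^N\Bigl(\frac{c_{h-1}c_{h+1}}{c_h^2}\Bigr)^h=\frac{c_{N+1}^{N}}{c_N^{N+1}} .
\]
The remaining pairs contribute $1+O\bigl(\sum_{h>N}hq^{h-1}\bigr)$, uniformly in $n$. Both expressions tend to $1$ as $N\to\infty$.
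\end{proof}

The telescoping product in (d) is the reason that $q$ disappears from the limit.

\section{Weak noise gives the same equation}\label{sec:noise}

By definition, $F_T(\beta)$ is the infimum over real $\xi$ of
\[
\mathcal F(\xi)=\tfrac12\|\xi\|^2+\sum_\alpha\beta_\alpha H^\xi(x_\alpha).
\]

\begin{Theorem}\label{thm:noise}
After decreasing $\varepsilon$, the following holds for real $\beta$ and $T$ with $|\beta|<\varepsilon$ and $1/T\in\mathbb D$. The functional $\mathcal F$ has a unique minimizer $\xi$, and $H^\xi$ is the solution $u$ of \eqref{E:int} with $\tau=1/T$. Moreover, $\partial F_T/\partial\beta_\alpha=u(x_\alpha)$.
\end{Theorem}

\begin{proof}
We have $\mathcal F(0)=0$. If $C$ is the constant of Lemma~\ref{lem:heat}\,(3) and $C|\beta|\le1/4$, then $\mathcal F(\xi)>0$ for $\|\xi\|>4C|\beta|$. By Lemma~\ref{lem:heat}\,(2) and Cauchy's estimates, the Hessian of $\mathcal F$ is at least $1/2$ on a fixed ball about $0$, provided that $\varepsilon$ is small. Thus $\mathcal F$ has a unique global minimizer $\xi$. It satisfies $\|\xi\|\le4C|\beta|$, and it is smooth in $\beta$ by the implicit function theorem. Differentiating $F_T=\mathcal F(\xi)$ gives $\partial F_T/\partial\beta_\alpha=H^\xi(x_\alpha)$. For small $\varepsilon$ we also have $\|\xi\|\le1$ and $|H^\xi|\le1$.

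By the Duhamel series, the gradient of $Z^\xi(T,x)$ with respect to $\xi(t,y)$ is $Z^\xi(t,y)Z^\xi(t,y;T,x)$. So the Euler--Lagrange equation is $\xi=-PB$, where
\begin{equation}\label{E:PB}
P(t,y)=Z^\xi(t,y),\qquad B(t,y)=\sum_\alpha b_\alpha Z^\xi(t,y;T,x_\alpha),
\end{equation}
and $b_\alpha=\beta_\alpha/P(T,x_\alpha)$. Proposition~\ref{prop:ZS} now gives
\begin{equation}\label{E:conv}
p_T(x)=P(T,x)+\sum_{l=1}^k\ \sum_{\alpha_1<\dots<\alpha_l}b_{\alpha_1}\cdots b_{\alpha_l}\int_{\Omega_\ba(x)}\prod_{\nu=0}^lP(T,y_\nu)\,dy .
\end{equation}
Substitute $P(T,\cdot)=p_Te^{H^\xi}$ and divide by $p_T(x)$. Since
\[
\frac{\prod_{\nu=0}^lp_T(y_\nu)}{p_T(x)\prod_{\nu=1}^lp_T(x_{\alpha_\nu})}=e^{-\cA/T},
\]
the result is \eqref{E:int} for $H^\xi$, with $\tau=1/T$. Theorem~\ref{thm:limit}\,(1) shows that $H^\xi=u$.
\end{proof}

\begin{Theorem}\label{thm:main}
For real $\beta$ with $|\beta|<\varepsilon$, the limit $G=\lim_nG_n$ of Theorem~\ref{thm:limit} satisfies
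$G(\beta)=-2\,\partial_TF_T(\beta)|_{T=1}$.
\end{Theorem}

\begin{proof}
We have $F_T(0)=0$, so Theorem~\ref{thm:noise} shows that $F_T(\beta)$ is real analytic in $(\beta,T)$. Both sides of the identity vanish at $\beta=0$. By Theorems~\ref{thm:limit} and~\ref{thm:noise}, the derivative of each side in $\beta_\alpha$ is $2\,\partial_\tau u(x_\alpha)|_{\tau=1}$.
\end{proof}

\begin{Remark}\label{rmk:scale}
The identity can be inverted. Display the dependence on $\mathbf x=(x_1,\dots,x_k)$. Parabolic scaling gives $F_{\ell^2T}(\beta;\mathbf x)=\ell^{-1}F_T(\ell\beta;\mathbf x/\ell)$. The radius $\varepsilon$ and the bound $F_1=O(|\beta|^2)$ are uniform in $\mathbf x$. Therefore
\[
F_1(\beta;\mathbf x)=-\int_0^1G(\ell\beta;\mathbf x/\ell)\,\frac{d\ell}{\ell^2},\qquad|\beta|<\varepsilon .
\]
\end{Remark}

We end with two cases in which the answer is elementary.

\begin{Example}[one species]\label{ex:DL}
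Let $k=1$, $x_1=0$, $T=1$, and let $\beta$ be small. By scaling, $G=F_1-\beta F_1'=\Phi_1(h)$, where $h=F_1'(\beta)$. Write $b=b_1$, and let $P_\pm$ be the restrictions of $P(1,\cdot)$ to the two half-lines. Equation \eqref{E:conv} is the Wiener--Hopf factorization
\[
\delta_0+bp_1=(\delta_0+bP_-)*(\delta_0+bP_+).
\]
Take logarithms in the convolution algebra and let $x\downarrow0$. On the right only $bP(1,0)=\beta$ survives, and the left side becomes $\sum_{m\ge1}(-1)^{m-1}b^mp_m(0)/m$. Also $e^h=\sqrt{2\pi}\,\beta/b$, so $dG=-\beta\,dh=\beta\,db/b-d\beta$. We obtain
\[
\sqrt{2\pi}\,\beta=-\Li_{3/2}(-b),\qquad\sqrt{2\pi}\,(G+\beta)=-\Li_{5/2}(-b),\qquad e^h=-\Li_{3/2}(-b)/b .
\]
Read as a function of $\beta$, this is the formula of \cite{DL}. Read as a function of $h$, it is the formula of \cite{LMRS}, up to the choice of units.
\end{Example}

\begin{Example}[covariances]
For $l=1$ we have $\cA=(x_{\alpha_1}-y_0)(y_1-x_{\alpha_1})$. One iteration of \eqref{E:int} gives
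\[
u(x)=-\sum_\alpha\beta_\alpha\int_0^\infty e^{-\tau y(y+|x-x_\alpha|)}\,dy+O(|\beta|^2).
\]
Hence, with $d=|x_\alpha-x_{\alpha'}|$,
\[
\lim_{n\to\infty}\lim_{t\to\infty}\frac{\operatorname{Cov}\bigl(J_{r_\alpha}(t),J_{r_{\alpha'}}(t)\bigr)}{(1-q)\sigma^3\,t}=2\int_0^\infty y(y+d)\,e^{-y(y+d)}\,dy .
\]
This equals $\sqrt\pi/2$ at $d=0$, and it decays only like $2/d$ as $d\to\infty$.
\end{Example}

\appendix

\section{The scattering identity (after Krajenbrink--Le Doussal and Tsai)}\label{sec:ZS}

Krajenbrink and Le Doussal \cite{KL} solved the one-point weak noise problem by Zakharov--Shabat scattering, and Tsai \cite{Ts} put that approach on a rigorous footing. The method below is theirs. We need only one scattering coefficient, evaluated at the two ends of the time interval, and no inverse scattering.

\begin{Proposition}\label{prop:ZS}
Let $T\le2$, $\|\xi\|\le1$ and $b_1,\dots,b_k\in\R$. Define $P$ and $B$ by \eqref{E:PB}, and suppose that $\xi=-PB$. Then \eqref{E:conv} holds for all $x\in\R$.
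\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:heat}\,(1), $|P|\le Cp_t(y)$ and $|B|\le C\sum_\alpha|b_\alpha|\,p_{T-t}(y-x_\alpha)$. For $0<t<T$ these functions solve
\begin{equation}\label{E:NLS}
\partial_tP=\tfrac12\partial_y^2P-BP^2,\qquad-\partial_tB=\tfrac12\partial_y^2B-PB^2 .
\end{equation}
By interior parabolic estimates they are smooth, and all their derivatives decay rapidly in $y$, locally uniformly in $t$. For $\kappa\in\R$ put
\[
U=\begin{pmatrix}0&Pe^{i\kappa y}\\Be^{-i\kappa y}&0\end{pmatrix},\qquad
\mathcal V=\frac12\begin{pmatrix}\frac12\kappa^2+PB&(\partial_yP-i\kappa P)e^{i\kappa y}\\-(\partial_yB+i\kappa B)e^{-i\kappa y}&-\frac12\kappa^2-PB\end{pmatrix}.
\]
A direct calculation from \eqref{E:NLS} gives $\partial_tU=\partial_y\mathcal V+U\mathcal V-\mathcal VU$. As $y\to\pm\infty$, the matrix $\mathcal V$ tends to $\mathcal V_\infty=\operatorname{diag}(\kappa^2/4,-\kappa^2/4)$.

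Let $W$ solve $\partial_yW=WU$ with $W\to1$ as $y\to-\infty$. Then $\partial_tW-W\mathcal V+\mathcal V_\infty W$ solves the same equation in $y$ and vanishes at $-\infty$, so it is zero. Letting $y\to+\infty$, we see that $E(t)=W_{12}(t,+\infty)$ satisfies $E'=-\frac12\kappa^2E$. Picard iteration gives
\begin{equation}\label{E:dyson}
E(t)=\sum_{l\ge0}\int_{y_0<w_1<y_1<\dots<w_l<y_l}e^{i\kappa(\sum y_\nu-\sum w_\nu)}\prod_{\nu=0}^lP(t,y_\nu)\,dy_\nu\prod_{\nu=1}^lB(t,w_\nu)\,dw_\nu .
\end{equation}
The $l$-th term is at most $\|P(t)\|_1^{l+1}\|B(t)\|_1^l/l!$, and these norms are bounded on $(0,T)$. We may therefore take limits term by term.

As $t\downarrow0$, we have $P/p_t\to1$ uniformly, so the term $l=0$ tends to $1$. Meanwhile $B$ stays bounded. Integrating over $w_1$ shows that each term with $l\ge1$ is at most a constant times $\iint|y_1-y_0|\,p_t(y_0)p_t(y_1)\,dy_0\,dy_1$, which tends to $0$. Hence $E(t)=e^{-\kappa^2t/2}$.

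As $t\uparrow T$, Lemma~\ref{lem:heat}\,(1) shows that $B(t)-\sum_\alpha b_\alpha p_{T-t}(\cdot-x_\alpha)\to0$ in $L^1$. With the semigroup property, it also gives $\|P(t)-p_{t-t'}*P(t')\|_1\le C(T-t')^{1/4}$ for $t'<t\le T$. Thus $P(t)\to P(T)$ in $L^1$. Replace $P(t)$ by $P(T)$ in \eqref{E:dyson} and integrate over the $y_\nu$. The result is a bounded continuous function of $w\in\R^l$ that vanishes unless $w_1<\dots<w_l$. In the limit it is evaluated at the points $x_\alpha$, and we get
\[
e^{-\kappa^2T/2}=\sum_{l=0}^k\ \sum_{\alpha_1<\dots<\alpha_l}b_{\alpha_1}\cdots b_{\alpha_l}\int_{y_0<x_{\alpha_1}<\dots<x_{\alpha_l}<y_l}e^{i\kappa(\sum y_\nu-\sum x_{\alpha_\nu})}\prod_{\nu=0}^lP(T,y_\nu)\,dy_\nu .
\]
This is the Fourier transform of \eqref{E:conv}. The integrals in \eqref{E:conv} are translates of convolutions of bounded integrable functions. So both sides of \eqref{E:conv} are continuous and integrable, and they agree everywhere.
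\end{proof}

\end{document}
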